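\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uK}{\overline{\K}}
\newcommand{\lK}{\underline{\K}}
\newcommand{\eps}{\epsilon}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_star}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examples}{Examples}

\title[Complexity, dimension and exponents of individual orbits]
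{Orbit complexity, dimension and Lyapunov exponents without invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algorithmic complexity of individual orbits of computable
$C^\infty$ dynamical systems. No invariant measure, hyperbolicity or
existence of Lyapunov exponents is assumed. We compare the information in
an orbit with the information in the digits of its initial condition and
with the growth of the derivative, and prove: (i) that inequalities of
Ledrappier-Young type hold for \emph{every} orbit, and become identities in
dimension one and at Martin-L\"of random points, (ii) that for every point
the upper bound becomes an exact formula after a random affine displacement,
which is a dynamical form of Marstrand's projection theorem. The same
relations follow for the local entropy of arbitrary, non-invariant measures
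under arbitrary $C^\infty$ maps of compact manifolds.
\end{abstract}
\maketitle

\tableofcontents

%*********************************
\section{Introduction}

A deterministic system does not create information. Whatever can be read on
an orbit was already written in the digits of its initial condition, and the
dynamics only brings some of these digits into view. One therefore expects a
relation between three quantities: the complexity of the orbit, the
complexity of the initial condition, and the sensitivity of the orbit to
perturbations.

The first quantity was made precise by Brudno (\cite{Bru83}), who showed that
for an ergodic measure it is almost everywhere equal to the entropy.
Galatolo, Hoyrup and Rojas (\cite{GHR10}, see also \cite{Hoy12}) turned this
into a statement about individual points: on a compact space, when the map
and the ergodic measure are computable, the equality holds at each
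Martin-L\"of random point.

The other two quantities enter through smooth ergodic theory. The entropy is
at most the sum of the positive Lyapunov exponents (Ruelle, \cite{Rue78}),
with equality for an invariant volume (Pesin, \cite{Pes77}). In general the
difference is explained by dimension:

\begin{theorem_star}[Ledrappier, Young \cite{LY85}]
Let $\mu$ be an ergodic measure for a $C^2$ diffeomorphism $T$ of a compact
manifold, with positive exponents $\lambda_1\geq\ldots\geq\lambda_u$. Then
$h_\mu(T)=\sum_i\delta_i\lambda_i$, where the numbers $\delta_i\in[0,1]$ add
up to the dimension of $\mu$ along unstable manifolds.
\end{theorem_star}

Thus, if this dimension is $s$, the entropy lies between the sum of the $s$
smallest positive exponents and the sum of the $s$ largest ones.

All these results start from an invariant measure and concern only its
typical points. But a given initial condition need not be typical for any
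invariant measure. In a dissipative system, even the Lyapunov exponents may
fail to exist on a set of positive volume (\cite{OY08}).

Much less is known about such points. Galatolo (\cite{Gal01}) bounded the
complexity of an orbit in terms of the complexity of its initial point, at
scales given by the inner and outer radii of the Bowen ball. These radii are
not given by the derivative, and they do not see the intermediate
directions. For $C^\infty$ maps, Kozlovski (\cite{Koz98}) expressed the
topological entropy through an integral of the derivative, and Burguet
(\cite{Bur20}) proved a one-sided estimate at Lebesgue almost every point:
some empirical measure has entropy at least the sum of the positive
exponents. Recently Dinowitz (\cite{Din26}), building on \cite{GHR10} and
\cite{Cli11}, obtained a pointwise relation between dimension and orbit
complexity for \emph{conformal} maps of metric spaces, under positivity and
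tempering conditions on the orbit. She mentions the non-conformal case and
the Ledrappier-Young formulas as directions for future work.

In this paper we treat every orbit of a $C^\infty$ system, in any dimension.
Let $T:\R^N\to\R^N$ be the dynamics and $\gamma:\R^d\to\R^N$ a family of
initial conditions, both $C^\infty$ with bounded derivatives, and put
$F_m=T^m\circ\gamma$. One may think of $\gamma$ as the identity, or as a
chart of a compact invariant manifold. For $x\in\R^d$ the three quantities
are the following.
\begin{itemize}
\item $\K_n(x,\eps)$ is the information needed to describe
$F_0(x),\ldots,F_{n-1}(x)$ up to $\eps$.
\item $K_r(x)$ is the information in the first $r$ binary digits of the
coordinates of $x$. Its lower and upper growth rates are the effective
dimensions $\dim x$ and $\Dim x$.
\item $a_1\geq\ldots\geq a_d\geq0$ are the numbers such that the matrix
\[
G_n(x)=I+\sum_{m<n}DF_m(x)^*DF_m(x)
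\]
has eigenvalues $4^{a_1},\ldots,4^{a_d}$.
\end{itemize}
The number $a_i=a_i(x,n)$ counts the digits which the \emph{linearized}
dynamics reads in the $i$-th direction during $n$ steps. It is always
defined, and at a Lyapunov regular point $a_i/n$ tends to
$\lambda_i^+=\max(\lambda_i,0)$. Below, $r$ ranges over the integers in
$[0,\kappa n]$, where $\kappa$ is a constant such that $a_1\leq\kappa n$. The
signs $\lesssim$ and $\approx$ ignore terms whose growth rate in $n$ tends to
$0$ with $\eps$. Our first result is:

\begin{theorem_star}[\ref{main}]
If $T$ and $\gamma$ are computable, then for \emph{every} $x$,
\[
\max_r\Big\{K_r(x)-\sum_i(r-a_i)^+\Big\}\ \lesssim\ \K_n(x,\eps)\ \lesssim\
\min_r\Big\{K_r(x)+\sum_i(a_i-r)^+\Big\}.
\]
\end{theorem_star}

These are the bounds which one would write for a linear map. The orbit can
be recovered from $r$ digits of $x$ together with the further digits it
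reads, and $r$ digits of $x$ can be recovered from the orbit together with
the digits it does not read. The content of the theorem is that folds,
tangencies and critical points never change this count.

In particular $\K_n(x,\eps)$ lies between the sum of the $\dim x$ smallest
$a_i$ and the sum of the $\Dim x$ largest ones (corollary \ref{cor_dim}). The
two bounds meet when $d=1$: the orbit then has the same complexity as the
first $a_1$ digits of $x$. They also meet when $x$ is Martin-L\"of random for
the Lebesgue measure, which need not be invariant: then
$\K_n(x,\eps)\approx\frac12\log\det G_n(x)$.

In general both bounds can occur, according to the position of $x$ with
respect to the expanding directions (remark \ref{sharp}). We show that the
upper bound is the rule. Let $\K^g_n$ denote complexity when $g$ is given for
free, so that $g$ moves the point without adding information to it.

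\begin{theorem_star}[\ref{generic}]
Let $T$ and $\gamma$ be computable. For \emph{every} $x$, and every affine
map $g$ of $\R^d$ which is Martin-L\"of random relative to $x$,
\[
\K^g_n(gx,\eps)\ \approx\ \min_r\Big\{K_r(x)+\sum_i\big(a_i(gx,n)-r\big)^+\Big\}.
\]
\end{theorem_star}

Marstrand's theorem (\cite{Mar54}) says that a typical projection keeps as
much dimension as it can. Here the projection is replaced by the observation
of an arbitrary smooth dynamics.

By relativization, both theorems give statements in which no algorithm
appears. They concern the local entropy, in the sense of Brin and Katok
(\cite{BK83}), of measures which are not invariant. We quote a special case,
where $B_n$ denotes the Bowen ball.

\begin{theorem_star}[\ref{classical}]
Let $T,\gamma$ be $C^\infty$ as above, not necessarily computable, and let
$\nu$ be any probability measure on $\R^d$ of exact dimension $s=j+\theta$,
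with $j$ an integer and $0\leq\theta<1$. For almost every affine map $g$ and
$g_*\nu$-almost every $y$,
\[
-\log g_*\nu\big(B_n(y,\eps)\big)\ \approx\
a_1(y,n)+\ldots+a_j(y,n)+\theta\,a_{j+1}(y,n).
\]
\end{theorem_star}

The geometric tools are the quantitative Sard theorem of Yomdin
(\cite{Yom83}) and the reparametrizations of Yomdin and Gromov
(\cite{Yom87,Gro87}). As in \cite{Bur20}, we sort orbits according to a
sequence of integers which records their expansion. The main observation is
that the inverse of the matrix $G_n$, known in control theory as the
observability Gramian, bounds the derivative of every reparametrization. The
cost of each step is then a ratio of two consecutive determinants, and these
costs telescope. The proof of the second theorem combines this with the
counting of pairs of Kaufman (\cite{Kau68}) and Falconer (\cite{Fal88}), in
the algorithmic spirit of Lutz and Stull (\cite{LS18}).

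Let us comment on the two hypotheses. Computability is harmless, since every
system is computable relative to some oracle. Smoothness is essential. For
each finite $k$, \cite{Bur20} contains a $C^k$ interval map for which a set
of positive length has a positive exponent and lies in the basin of a Dirac
measure. Such orbits have zero complexity, so the lower bound of the first
theorem fails in class $C^k$.

%*********************************
\section{Preliminaries}

We use the standard notions of computable function, computable measure and
recursively enumerable (r.e.) open set, for which we refer to
\cite{HR09,GHR10}. Logarithms are in base $2$.

\subsection{Kolmogorov complexity}

We write $K(z)$ for the prefix-free complexity of a finite object $z$, and
$K^A(z)$ for its version with an oracle $A$. The following facts can be found
in \cite{DH10}. Up to additive constants, $K$ is subadditive and does not
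increase under computable maps. One has $\sum_z2^{-K(z)}\leq1$. If $P\geq0$
is lower semi-computable and $\sum_zP(z)\leq 1$, then
$K(z)\leq-\log P(z)+O(1)$ (the \defin{coding theorem}). Finally, if the sets
$S_z$ are r.e. uniformly in $z$, then for every finite $S_z$ and every
$w\in S_z$,
\begin{equation}\label{index}
K(w,z)\leq K(z)+\log|S_z|+2\log(1+\log|S_z|)+O(1).
\end{equation}

The next lemma turns covers into descriptions. It uses the same greedy
selection as the last section of \cite{GHR10}.

\begin{lemma}\label{greedy}
Let $W_z\subseteq\R^d$ be r.e. open sets and $\Delta_z$ computable
pseudo-distances on $\R^d$, uniformly in $z$. Suppose that every subset of
$W_z$ whose points are at mutual $\Delta_z$-distance greater than $1$ has at
most $2^u$ elements. Then for every $x\in W_z$ there is $q\in\Q^d$ with
$\Delta_z(q,x)<3$ and
\[
K(q,z)\leq K(z)+u+2\log(1+u)+O(1).
\]
This applies in particular if $W_z$ is covered by $2^u$ sets of
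$\Delta_z$-diameter at most $1$.
\end{lemma}

\begin{proof}
Enumerate the rational points $q$ of $W_z$. For each point $q'$ kept so far,
run the tests $\Delta_z(q,q')>1$ and $\Delta_z(q,q')<2$ until one succeeds.
Keep $q$ if it is always the first one. The kept points form a uniformly r.e.
set with at most $2^u$ elements, and every rational point of $W_z$ is at
distance less than $2$ from one of them. As $\Delta_z$ is continuous, every
$x\in W_z$ is at distance less than $3$ from one of them. Apply
(\ref{index}).
\end{proof}

\subsection{Effective dimension and randomness}

For $x\in\R^d$ and an integer $r\geq0$, let $\floor{2^rx}\in\Z^d$ be the
vector of integer parts. It names the half-open dyadic cube $Q_r(x)$ of side
$2^{-r}$ which contains $x$.

\begin{definition}
The \defin{complexity of $x$ at precision $r$} is $K_r(x)=K(\floor{2^rx})$.
The \defin{effective dimensions} of $x$ are
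$\dim x=\liminf_rK_r(x)/r$ and $\Dim x=\limsup_rK_r(x)/r$.
\end{definition}

Both lie in $[0,d]$, and both equal $d$ if $x$ is Martin-L\"of random for the
Lebesgue measure. The Hausdorff dimension of a set is at most the supremum of
$\dim x$ over its points (see \cite{LL18}). When a point of a Euclidean space
is used as an oracle, we mean its binary expansion.

We will use randomness through the following standard fact.

\begin{lemma}\label{tests}
Let $\omega\in\{0,1\}^{\mathbb N}$ be Martin-L\"of random relative to $A$,
for the uniform measure. Let $t_z\geq0$ be functions on $\{0,1\}^{\mathbb N}$
which are lower semi-computable relative to $A$, uniformly in $z$. There is
$C$ such that $t_z(\omega)\leq C\,2^{K(z)}$ for every $z$ with
$\int t_z\leq1$.
\end{lemma}

\begin{proof}
Approximate $t_z$ from below by rational step functions, and stop before the
integral exceeds $1$. This gives $t'_z$ with $\int t'_z\leq1$, equal to $t_z$
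when $\int t_z\leq1$. The function $\sum_z2^{-K(z)}t'_z$ is lower
semi-computable relative to $A$ and has integral at most $1$. The sets where
it exceeds $2^j$ form a Martin-L\"of test, so it is finite at $\omega$.
\end{proof}

\subsection{Polynomial maps}

Let $\I=[0,1]^d$. For a linear map $Y$ defined on $\R^d$, the singular values
$\sigma_1(Y)\geq\ldots\geq\sigma_d(Y)$ are the square roots of the
eigenvalues of $Y^*Y$. For a $C^k$ map $h$ we put
\[
\|h\|_k=\max_{1\leq j\leq k}\sup\|D^jh\|,
\]
with operator norms and no term of order zero. By the chain rule there is
$c_k\geq1$, depending only on $k$, such that
\begin{equation}\label{chain}
\|h\circ\varphi\|_k\leq c_k\|h\|_k\qquad\text{whenever }\|\varphi\|_k\leq1 .
\end{equation}
To \defin{subdivide by $q$} a map $h$ defined on $\I$ is to replace it by the
$q^d$ maps $h\circ\theta$, where $\theta$ runs over the homotheties of $\I$
onto its subcubes of side $1/q$. This divides the $j$-th derivative by $q^j$.

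We need two results from semi-algebraic geometry. The first is the
quantitative Sard theorem (\cite{Yom83}, \cite[chapter 7]{YC04}). The second
is the algebraic lemma (\cite{Yom87,Gro87}; a detailed proof is in
\cite{Bur08}).

\begin{theorem}[Yomdin, Gromov]\label{yomdin}
Given $k,d,N$, there is $c$ such that the following holds for every
polynomial map $P:\R^d\to\R^N$ of degree at most $k$.
\begin{enumerate}
\item If $\mu_1\geq\ldots\geq\mu_d\geq0$, the image under $P$ of
$\{s\in\I:\sigma_i(DP(s))\leq\mu_i\text{ for all }i\}$ can be covered by
$c\prod_i(1+\mu_i)$ balls of radius $1$.
\item If $B\subset\R^N$ is a cube of side $1$, then $\I\cap P^{-1}(B)$ is
covered by the images of at most $c$ maps $\varphi:\I\to\I$ of class $C^k$
with $\|\varphi\|_k\leq1$ and $\|P\circ\varphi\|_k\leq1$.
\end{enumerate}
\end{theorem}

%*********************************
\section{Smooth systems and their orbits}

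\subsection{Smooth systems}

\begin{definition}
A \defin{smooth system} is a pair of $C^\infty$ maps $T:\R^N\to\R^N$ and
$\gamma:\R^d\to\R^N$ such that $\|T\|_k$ and $\|\gamma\|_k$ are finite for
every $k$. It is \defin{computable} if $T$ and $\gamma$ are computable.
\end{definition}

\begin{examples}\leavevmode
\begin{enumerate}
\item Let $T$ be a $C^\infty$ map of a compact $d$-dimensional manifold $X$.
Embed $X$ in some $\R^N$ and extend $T$ with compact support. Then $X$ is
covered by finitely many images of the closed unit ball under maps
$\gamma:\R^d\to X$ which embed this ball and are constant outside a compact
set. Submanifolds of $X$ are treated in the same way.
\item A $C^\infty$ map of $\R^N$ which sends a bounded region into itself
gives a smooth system after a cut-off outside this region, with $\gamma$ the
identity.
\item A smooth family $T_x$ of maps of a compact manifold, with $x$ in a
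cube, gives the map $(x,y)\mapsto(x,T_xy)$. With $\gamma(x)=(x,y_0)$ one
studies the orbit of $y_0$ as a function of the parameter.
\end{enumerate}
\end{examples}

From now on a smooth system is fixed, together with an integer $L\geq2$
bounding $\|DT\|$ and $\|D\gamma\|$. We put $F_m=T^m\circ\gamma$ and, for
$x,y\in\R^d$,
\[
\rho_n(x,y)=\max_{m<n}|F_m(x)-F_m(y)|,\qquad
B_n(x,\eps)=\{y:\rho_n(x,y)<\eps\}.
\]

\subsection{Sensitivity}

\begin{definition}
Let $G_n(x)=I+\sum_{m<n}DF_m(x)^*DF_m(x)$. The \defin{sensitivities} of $x$
at time $n$ are the numbers $a_1(x,n)\geq\ldots\geq a_d(x,n)\geq0$ such that
the eigenvalues of $G_n(x)$ are the $4^{a_i(x,n)}$. We put
\[
E_n(x,r)=\sum_i\big(a_i(x,n)-r\big)^+ .
\]
\end{definition}

As $\|G_n\|\leq2L^{2n}$, we have $a_1\leq\kappa n$ with
$\kappa=\ceil{\log L}+1$. For $s\in[0,d]$, the sums of the $s$ largest and of
the $s$ smallest sensitivities are
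\[
\Sigma^+_s(x,n)=\int_0^sa_{\ceil u}(x,n)\,du,\qquad
\Sigma^-_s(x,n)=\int_{d-s}^da_{\ceil u}(x,n)\,du .
\]

If the system is computable, so are $DT$ and $D\gamma$, because the bound on
second derivatives gives the speed of convergence of difference quotients.
Hence $\rho_n$ and $a_i(\cdot,n)$ are computable, uniformly in $n$.

\begin{remark}\label{regular}
Call $x$ \emph{regular}, with exponents $\lambda_i\geq-\infty$, if
$\frac1m\log\sigma_i(DF_m(x))\to\lambda_i$ and there is a basis $(v_i)$ with
$\limsup_m\frac1m\log|DF_m(x)v_i|\leq\lambda_i$. This is what Oseledets'
theorem provides. Then $a_i(x,n)/n\to\lambda_i^+$. Indeed
$a_i\geq\log\sigma_i(DF_{n-1}(x))$ and $a_i\geq0$, and the opposite estimate
follows from the min-max principle applied to the span of $v_i,\ldots,v_d$.
\end{remark}

\subsection{Orbit complexity}

We use the definition of \cite{GHR10}, applied to the point $\gamma(x)$. A
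sequence $o=(o_0,\ldots,o_{n-1})$ in $\R^N$ \defin{$\eps$-shadows} $x$ if
$|F_m(x)-o_m|<\eps$ for all $m<n$.

\begin{definition}
Let $\K_n(x,\eps)$ be the minimum of $K(o)$ over the sequences
$o\in(\Q^N)^n$ which $\eps$-shadow $x$. The \defin{upper} and \defin{lower
orbit complexities} of $x$ are
\[
\uK(x)=\lim_{\eps\to0}\limsup_n\frac{\K_n(x,\eps)}n,\qquad
\lK(x)=\lim_{\eps\to0}\liminf_n\frac{\K_n(x,\eps)}n .
\]
\end{definition}

Note that $\K_n(x,\eps)$ does not decrease when $\eps$ decreases. For
quantities $u,v$ depending on $n$ and possibly on $\eps$, we write
$u\lesssim v$ if
\[
\limsup_{\eps\to0}\,\limsup_n\frac{u-v}n\leq0,
\]
and $u\approx v$ if $u\lesssim v$ and $v\lesssim u$.

%*********************************
\section{Covering estimates}

This section does not use computability. We prove two estimates. The first
one counts the orbits whose sensitivity is small. The second one measures the
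part of a Bowen ball where the sensitivity is large. In both, $n\geq1$ and
$r,R\geq0$ are arbitrary integers, $\ell\geq0$ is an arbitrary real number,
and $Q\subset\R^d$ is any closed cube of side $2^{-r}$ with edges parallel to
the axes.

\begin{proposition}\label{propA}
For all $\delta,\eps>0$ there is $C$ such that
$\{x\in Q:E_n(x,r)\leq\ell\}$ can always be covered by $C2^{\ell+\delta n}$
sets of $\rho_n$-diameter at most $\eps$.
\end{proposition}

\begin{proposition}\label{propB}
For every $\delta>0$ there are a rational $\eps_0>0$ and $C$ such that, for
any sequence $o\in(\R^N)^n$, the set of points $x\in Q$ which are
$\eps_0$-shadowed by $o$ and satisfy
\[
\sum_i\big(R-\max(r,a_i(x,n))\big)^+\leq\ell
\]
can always be covered by $C2^{\ell+\delta(n+R)}$ balls of radius $2^{-R}$.
\end{proposition}

\subsection{A single map}

We first transfer theorem \ref{yomdin} to $C^k$ maps, in the usual way.

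\begin{lemma}\label{step}
Given $k\geq2$, $d$ and $N$, there is $c\geq1$ such that the following holds
for every $H\geq2$ and every $C^k$ map $h:\I\to\R^N$ with $\|h\|_k\leq H$.
\begin{enumerate}
\item The image under $h$ of $\{s:\det(I+Dh(s)^*Dh(s))\leq4^\ell\}$ can be
covered by $c\,2^\ell H^{2d/k}$ balls of radius $1$.
\item If $B$ is a ball of radius $1$, then $h^{-1}(B)$ is covered by the
images of at most $cH^{d/k}$ maps $\varphi:\I\to\I$ of class $C^k$ such that
$\|h\circ\varphi\|_k\leq1$, and $\|f\circ\varphi\|_k\leq\frac12\|f\|_k$ for
every $C^k$ map $f$ defined on $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $k,d,N$. Subdivide $h$ by
$\ceil{H^{1/k}}$. This gives $O(H^{d/k})$ maps $h\circ\theta$ whose $k$-th
derivative is bounded by $1$. By Taylor's formula, $h\circ\theta=P+e$, where
$P$ is a polynomial of degree less than $k$ and both $\sup|e|$ and $\|e\|_k$
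are at most a constant $c_0$.

(1) Let $s$ be such that $\theta(s)$ is in the given set, and let $\mu_i$ be
the least power of two which is at least $\max(1,\sigma_i(Dh(\theta(s))))$.
Then $\prod_i\mu_i\leq2^{d+\ell}$ and $\sigma_i(DP(s))\leq(1+c_0)\mu_i$.
There are at most $(2+\log H)^d=O(H^{d/k})$ possible vectors $(\mu_i)$. For
each of them, theorem \ref{yomdin}(1) covers the corresponding values of $P$
by $O(2^\ell)$ unit balls. As $|e|\leq c_0$, the same holds for the values of
$h\circ\theta$.

(2) The set $(h\circ\theta)^{-1}(B)$ is contained in the preimage under $P$
of $O(1)$ unit cubes. Theorem \ref{yomdin}(2) covers it by $O(1)$ maps
$\varphi_0$ with $\|\varphi_0\|_k\leq1$ and $\|P\circ\varphi_0\|_k\leq1$. By
(\ref{chain}), $\|h\circ\theta\circ\varphi_0\|_k\leq1+c_kc_0$ and
$\|f\circ\theta\circ\varphi_0\|_k\leq c_k\|f\|_k$. It remains to subdivide
the maps $\theta\circ\varphi_0$ by a large constant.
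\end{proof}

\subsection{Charts along the orbits}

Fix $\delta>0$. We choose three parameters, none of which depends on
$n,r,R,\ell$ or $Q$. First take $k\geq2$ with $k\geq6d\log L/\delta$, and let
$c$ be a constant for which lemma \ref{step} holds with both targets $\R^N$
and $\R^d$. Next take an integer $p$ so large that, with $H=c_kL^p$,
\begin{equation}\label{choice}
c^2\,2^{d+1}H^{3d/k}(1+2dp\log L)\leq2^{\delta p}.
\end{equation}
This is possible because $L^{3dp/k}\leq2^{\delta p/2}$. Finally take a
rational $\eta>0$ so small that $4pL^{2p}\eta^2\leq1$ and that the rescaled
map $S(u)=\eta^{-1}T^p(\eta u)$ satisfies $\|S\|_k\leq L^p$. Every small
$\eta$ works, since rescaling multiplies the $j$-th derivative by
$\eta^{j-1}$.

Put $f_{-1}(x)=\eta^{-1}2^rx$ and $f_j=\eta^{-1}F_{jp}$ for $j\geq0$, so that
$f_{j+1}=S\circ f_j$ for $j\geq 0$.

\begin{definition}
For $m\geq0$, an \defin{$m$-chart} is a $C^k$ map $\psi:\I\to Q$ such that
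$\|f_j\circ\psi\|_k\leq2^{j-m}$ for $-1\leq j\leq m$.
\end{definition}

A chart need not be injective. We say that a set is covered by some charts if
it is covered by their images. Let us record three properties.

\smallskip
(a) \emph{$Q$ is covered by $C_0$ $0$-charts, where $C_0$ does not depend on
$Q$ or $r$.} Indeed, subdivide the homothety of $\I$ onto $Q$ by an integer
larger than $\eta^{-1}\max(2,\|\gamma\|_k)$.

\smallskip
(b) \emph{If $\psi$ is an $m$-chart, then $h=f_{m+1}\circ\psi$ satisfies
$\|h\|_k\leq H$. If $\varphi$ is given by lemma \ref{step}(2) for this $h$,
then $\psi\circ\varphi$ is an $(m+1)$-chart.} The first claim is
(\ref{chain}) applied to $S\circ(f_m\circ\psi)$, and the second is immediate.

\smallskip
(c) \emph{Let $\Gamma_m=4^rI+\sum_{j=0}^mDF_{jp}^*DF_{jp}$. If $\psi$ is an
$m$-chart, $x=\psi(s)$ and $J=D\psi(s)$, then}
\begin{equation}\label{key}
JJ^*\leq2\eta^2\,\Gamma_m(x)^{-1}
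\end{equation}
\emph{as quadratic forms.} Indeed,
\[
J^*\Gamma_m(x)J=\eta^2\sum_{j=-1}^mD(f_j\circ\psi)(s)^*D(f_j\circ\psi)(s)
\leq\eta^2\sum_{j=-1}^m4^{j-m}I\leq2\eta^2I .
\]
So $\Gamma_m(x)^{1/2}J$ has norm at most $\sqrt2\,\eta$. Its adjoint has the
same norm, and this is (\ref{key}).

\begin{proof}[Proof of proposition \ref{propA}]
We may assume that $\sqrt d\,L^p\eta\leq\eps$. Let $M=\floor{(n-1)/p}$. If
$\psi$ is an $M$-chart, then $F_{jp}(\psi(\I))$ has diameter at most
$\sqrt d\,\eta$ for $j\leq M$, so $\psi(\I)$ has $\rho_n$-diameter at most
$\eps$. It is thus enough to cover the given set by $M$-charts.

For $m\geq1$ put
\[
\beta_m(x)=\Big\lfloor\frac12\log\frac{\det\Gamma_m(x)}{\det\Gamma_{m-1}(x)}\Big\rfloor .
\]
As $\Gamma_{m-1}\leq\Gamma_m\leq(1+L^{2p})\Gamma_{m-1}$, this integer lies
between $0$ and $2dp\log L$. As $\Gamma_0\geq4^rI$ and
$\Gamma_M\leq4^rI+G_n$,
\begin{equation}\label{telescope}
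\sum_{m=1}^M\beta_m(x)\leq\frac12\log\det\big(I+4^{-r}G_n(x)\big)\leq E_n(x,r)+\frac d2 .
\end{equation}

Let $\psi$ be an $m$-chart and $h=f_{m+1}\circ\psi$. Write $x=\psi(s)$,
$J=D\psi(s)$ and $Y=DF_{(m+1)p}(x)$, so that $Dh(s)=\eta^{-1}YJ$ and
$\Gamma_{m+1}=\Gamma_m+Y^*Y$. Using (\ref{key}), the identity
$\det(I+UV)=\det(I+VU)$ and the fact that $Y$ has rank at most $d$, we get
\begin{align*}
\det\big(I+Dh(s)^*Dh(s)\big)&=\det\big(I+\eta^{-2}YJJ^*Y^*\big)\\
&\leq2^d\det\big(I+Y\Gamma_m(x)^{-1}Y^*\big)
=2^d\,\frac{\det\Gamma_{m+1}(x)}{\det\Gamma_m(x)} .
\end{align*}
Hence, for each integer $b$, lemma \ref{step}(1) covers the image under $h$
of $\{s:\beta_{m+1}(\psi(s))=b\}$ by $c\,2^{b+d+1}H^{2d/k}$ unit balls. Apply
lemma \ref{step}(2) to each of them. By (b), the part of $\psi(\I)$ where
$\beta_{m+1}=b$ is covered by at most $c^22^{b+d+1}H^{3d/k}$ $(m+1)$-charts.

Starting from (a), an induction shows that the set of $x\in Q$ with
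prescribed values $\beta_1(x)=b_1,\ldots,\beta_M(x)=b_M$ is covered by at
most
\[
C_0\big(c^22^{d+1}H^{3d/k}\big)^M\,2^{b_1+\ldots+b_M}
\]
$M$-charts. There are at most $(1+2dp\log L)^M$ sequences $(b_m)$, and by
(\ref{telescope}) we only need those with sum at most $\ell+d/2$. By
(\ref{choice}) the total is at most $C_02^{d/2}2^{\ell+\delta n}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{propB}]
Put $\eps_0=\eta$ and $M=\floor{(n-1)/p}$, and let $W$ be the set of points
of $Q$ which are $\eps_0$-shadowed by $o$. If $\psi$ is an $m$-chart with
$m<M$, then $f_{m+1}\circ\psi$ sends $\psi^{-1}(W)$ into a single ball of
radius $1$. By (a), (b) and (\ref{choice}), $W$ is covered by at most
$C_0(cH^{d/k})^M\leq C_02^{\delta n}$ $M$-charts.

Let $\psi$ be one of them, $x=\psi(s)$ and $J=D\psi(s)$. Each time $m<n$ is
less than $p$ steps after a time $jp$ with $j\leq M$, so
$4^rI+G_n\leq2pL^{2p}\Gamma_M$. By (\ref{key}) and the choice of $\eta$,
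\[
JJ^*\leq\big(4^rI+G_n(x)\big)^{-1}.
\]
The map $h=2^R\psi$ satisfies $\|h\|_k\leq2^{R+1}$. If $x$ satisfies the
inequality of the statement, then
\[
\det\big(I+Dh(s)^*Dh(s)\big)=\det\big(I+4^RJJ^*\big)
\leq\prod_i\big(1+4^{R-\max(r,a_i)}\big)\leq2^d4^\ell .
\]
By lemma \ref{step}(1), these points $x$ of $\psi(\I)$ are covered by
$c\,2^{\ell+d/2}2^{2d(R+1)/k}$ balls of radius $2^{-R}$. We conclude by
summing over the charts, since $2d/k\leq\delta$.
\end{proof}

%*********************************
\section{Orbit complexity vs dimension}

\subsection{The two inequalities}

We can now prove the first announced result, in a form which is uniform in
$x$.

\begin{theorem}\label{main}
Let $(T,\gamma)$ be a computable smooth system and $X\subset\R^d$ a bounded
set. For every $\delta>0$ and every small enough $\eps>0$ there is $C$ such
that, for all $x\in X$, $n\geq1$ and all integers $0\leq r\leq\kappa n$,
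\begin{align}
\K_n(x,\eps)&\leq K_r(x)+\sum_i\big(a_i(x,n)-r\big)^++\delta n+C,\label{upper}\\
\K_n(x,\eps)&\geq K_r(x)-\sum_i\big(r-a_i(x,n)\big)^+-\delta n-C.\label{lower}
\end{align}
\end{theorem}

As $\delta$ is arbitrary, it is enough to obtain errors of the form
$(1+\kappa)\delta n+O(\log n)$. The implied constants may depend on the
system and on $X,\delta,\eps$.

\begin{proof}[Proof of (\ref{upper})]
By monotonicity we may assume that $\eps$ is rational. Let
$\ell=\floor{E_n(x,r)}+1$ and $z=(\floor{2^rx},r,n,\ell)$. As $r$ and $\ell$
are $O(n)$, we have $K(z)\leq K_r(x)+O(\log n)$. Let $W_z$ be the set of
points $y$ with $E_n(y,r)<\ell$ in the open cube of side $3\cdot2^{-r}$
concentric with $Q_r(x)$. It is r.e. open uniformly in $z$, and it contains
$x$.

Put $\Delta_z=4\rho_n/\eps$. Proposition \ref{propA}, applied to $3^d$ cubes,
covers $W_z$ by $O(2^{\ell+\delta n})$ sets of $\Delta_z$-diameter at most
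$1$. Lemma \ref{greedy} gives $q\in\Q^d$ with $\rho_n(q,x)<3\eps/4$ and
\[
K(q,z)\leq K_r(x)+\ell+\delta n+O(\log n).
\]
From $q$ and $n$ one computes a rational sequence which $\eps/4$-shadows $q$.
This sequence $\eps$-shadows $x$.
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
Let $\eps_0$ be given by proposition \ref{propB}. By monotonicity it is
enough to treat $\eps=\eps_0$. Let $o$ be a rational sequence which
$\eps_0$-shadows $x$, with $K(o)=\K_n(x,\eps_0)$. Let
$\ell=\floor{\sum_i(r-a_i(x,n))^+}+1$ and $z=(o,r,\ell)$. Fix a rational open
cube containing $X$, and let $W_z$ be the set of its points $y$ which are
$\eps_0$-shadowed by $o$ and satisfy $\sum_i(r-a_i(y,n))^+<\ell$. Again $W_z$
is r.e. open uniformly in $z$ and contains $x$.

Apply proposition \ref{propB} to finitely many unit cubes, with $(0,r)$ in
place of $(r,R)$. It covers $W_z$ by $O(2^{\ell+\delta(n+r)})$ balls of
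radius $2^{-r}$. Lemma \ref{greedy}, with $\Delta_z(y,y')=2^{r-1}|y-y'|$,
gives $q\in\Q^d$ with $|q-x|<6\cdot2^{-r}$ and
\[
K(q,z)\leq\K_n(x,\eps_0)+\ell+\delta(n+r)+O(\log n).
\]
Given $q$ and $r$ there are only $O(1)$ possibilities for $\floor{2^rx}$, so
the same bound holds for $K_r(x)$.
\end{proof}

\begin{remark}\label{relativize}
The proofs in this section and the next remain valid for any smooth system,
if complexity and randomness are taken relative to an oracle which computes
$T$ and $\gamma$.
\end{remark}

\subsection{Some consequences}

Let $\chi(x)=\limsup_n\frac1n\log\|DF_n(x)\|$ be the upper Lyapunov exponent
of $x$.

\begin{corollary}\label{cor_dim}
Let $(T,\gamma)$ be a computable smooth system and $x\in\R^d$.
\begin{enumerate}
\item $\Sigma^-_{\dim x}(x,n)\lesssim\K_n(x,\eps)\lesssim\Sigma^+_{\Dim x}(x,n)$.
\item If $a_1-a_d=o(n)$, for instance if $d=1$ or if all the $DF_m(x)$ are
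conformal, then $\K_n(x,\eps)\approx K_{\ceil{a_1(x,n)}}(x)$.
\item If $\dim x=d$, for instance if $x$ is Martin-L\"of random, then
\[
\uK(x)=\limsup_n\frac{\log\det G_n(x)}{2n},\qquad
\lK(x)=\liminf_n\frac{\log\det G_n(x)}{2n}.
\]
\item If $\chi(x)\leq0$ then $\uK(x)=0$. The converse holds when
$\dim x>d-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Put $a_0=a_1$ and $a_{d+1}=0$. For $s=\Dim x$ we have
$K_r(x)\leq sr+o(n)$, uniformly for $r\leq\kappa n$. Use (\ref{upper}) with
$r=\ceil{a_{\floor s+1}}$, for which $sr+\sum_i(a_i-r)^+\leq\Sigma_s^++d$.
For $s=\dim x$ we have $K_r(x)\geq sr-o(n)$. Use (\ref{lower}) with
$r=\ceil{a_{d-\floor s}}$, for which $sr-\sum_i(r-a_i)^+\geq\Sigma_s^--d$.

(2) Take $r=\ceil{a_1}$ in both inequalities.

(3) This follows from (1), as $\Sigma_d^-=\Sigma_d^+=\frac12\log\det G_n$.

(4) Up to $O(\log n)$, $a_1$ is the maximum of $0$ and of the numbers
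$\log\|DF_m(x)\|$ for $m<n$. So $\limsup_na_1/n=\chi(x)^+$. Now use (1),
together with $\Sigma_s^+\leq da_1$ and, for $s>d-1$,
$\Sigma_s^-\geq(s-d+1)a_1$.
\end{proof}

The points where the first formula in (3) fails by a given amount are few,
in a stronger sense than having measure zero.

\begin{corollary}
For a computable smooth system and $0<\theta\leq d\kappa$, the set of points
$x$ with $\uK(x)\leq\limsup_n\frac1{2n}\log\det G_n(x)-\theta$ has Hausdorff
dimension at most $d-\theta/\kappa$.
\end{corollary}

\begin{proof}
With $r=\kappa n$, (\ref{lower}) gives
$\frac12\log\det G_n(x)-\K_n(x,\eps)\lesssim d\kappa n-K_{\kappa n}(x)$.
Hence every point of this set has $\dim x\leq d-\theta/\kappa$.
\end{proof}

\begin{remark}\label{sharp}
No formula in terms of the $K_r$ and the $a_i$ alone can hold at every point.
Let $T(u,v)=(4u,2v)$, let $\gamma$ be the identity of $\R^2$, and let
$\omega$ be a random real. The points $(\omega,0)$ and $(0,\omega)$ both have
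$K_r=r+O(\log r)$, $a_1=2n+O(1)$ and $a_2=n+O(1)$. The first one has
$\K_n\approx2n$, which is the upper bound. The second one has
$\K_n\approx n$, which is the lower bound.
\end{remark}

%*********************************
\section{The exact formula in random position}

\subsection{Statement}

An affine map $g(y)=\Lambda y+b$ of $\R^d$ is a point of $\R^{d^2+d}$. So it
can be Martin-L\"of random for the Lebesgue measure, and it can serve as an
oracle.

\begin{theorem}\label{generic}
Let $(T,\gamma)$ be a computable smooth system, $x\in\R^d$, and $g$ an affine
map which is Martin-L\"of random relative to $x$. Then
\[
\K^g_n(gx,\eps)\ \approx\ \Phi_n:=\min_{0\leq r\leq\kappa n}\big\{K_r(x)+E_n(gx,r)\big\}.
\]
In particular, if $\dim x=\Dim x=s$ then
$\K^g_n(gx,\eps)\approx\Sigma^+_s(gx,n)$.
\end{theorem}

The last claim follows from the first one, because the convex function
$r\mapsto sr+\sum_i(a_i-r)^+$ has minimum $\Sigma_s^+$ on $[0,\kappa n]$.

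\subsection{Proof of the two bounds}

\begin{proof}[Proof of $\K^g_n(gx,\eps)\lesssim\Phi_n$]
Given $g$, $r$ and $\floor{2^rx}$, there are $O(1)$ possibilities for
$\floor{2^rgx}$. So $K^g_r(gx)\leq K_r(x)+O(\log n)$ for $r\leq\kappa n$.
Apply (\ref{upper}) at the point $gx$, relative to the oracle $g$.
\end{proof}

For the other bound, we show that few points as simple as $x$ are sent by $g$
to an orbit resembling that of $gx$. A short description of this orbit would
then give too short a description of $x$.

\begin{proof}[Proof of $\Phi_n\lesssim\K^g_n(gx,\eps)$]
Let $\mathcal G$ be the unit cube of affine maps whose coefficients have the
same integer parts as those of $g$. Binary expansions identify $\mathcal G$,
with the Lebesgue measure, with the Cantor space. Fix a rational $\delta>0$
and let $\eps_0$ be given by proposition \ref{propB}. Constants may now
depend on $x$, $g$ and $\delta$, but not on $n$.

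Put $R=\kappa n$, $z_0=\floor{2^Rx}$ and $\tau=K(z_0)=O(n)$. We identify
$z\in\Z^d$ with the cube $2^{-R}(z+\I)$. Let
\begin{align*}
Z&=\{z\in\Z^d:\floor{2^{-R}z}=\floor x,\ K(z)\leq\tau\},\\
Z_r&=\{z\in Z:2^{R-r-1}<|z-z_0|_\infty\leq2^{R-r}\}\qquad(0\leq r<R).
\end{align*}
At most $3^d$ elements of $Z$ belong to no $Z_r$. For $h\in\mathcal G$, say
that $h$ \defin{confuses} $z$ with $x$ if the image under $h$ of the cube $z$
contains a point $y'$ such that, with $y=hx$,
\begin{equation}\label{confuse}
\rho_n(y',y)<\eps_0\quad\text{and}\quad|a_i(y',n)-a_i(y,n)|<2\ \text{ for all }i.
\end{equation}

\smallskip
\emph{Step 1: the size of $Z_r$.} The function
\[
P(w,r,R)=5^{-d}\,2^{-K(r,R)}\sum\big\{2^{-K(z)}:z\in\Z^d,\ |2^{r-R}z-w|_\infty\leq2\big\},
\]
where $w\in\Z^d$, is lower semi-computable and its sum is at most $1$. For
$w=\floor{2^rx}$, every $z\in Z_r$ appears in the sum. The coding theorem
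gives $K_r(x)\leq\tau-\log|Z_r|+O(\log n)$, that is,
\begin{equation}\label{size}
|Z_r|\leq n^{O(1)}\,2^{\tau-K_r(x)} .
\end{equation}

\smallskip
\emph{Step 2: the probability of a confusion.} We claim that there is an
integer $C_1$ such that, for every $z\in Z_r$,
\begin{equation}\label{proba}
\int_{\mathcal G}2^{E_n(hx,r)}\,\mathbf 1[h\text{ confuses }z\text{ with }x]\,dh
\leq C_12^{\delta(n+R)}.
\end{equation}
Use the variables $(\Lambda,y)$, where $\Lambda$ is the linear part of $h$
and $y=hx$. This change of variables preserves volume, $\Lambda$ ranges over
a unit cube, and $y$ stays in a bounded set. So it is enough to bound the
integral over $\Lambda$ for a fixed $y$.

The vector $v=2^{-R}z-x$ satisfies $2^{-r-1}\leq|v|_\infty\leq2^{1-r}$. If
$h$ confuses $z$ with $x$, then $y+\Lambda v$ is within $O(2^{-R})$ of a
point $y'$ which satisfies (\ref{confuse}) and $|y'-y|=O(2^{-r})$. The set of
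all such $y'$ does not depend on $\Lambda$. It lies in $O(1)$ cubes of side
$2^{-r}$, and its points are $\eps_0$-shadowed by the orbit of $y$. Since
$a_i\leq R$, they satisfy
\[
\sum_i\big(R-\max(r,a_i(y',n))\big)^+=d(R-r)-E_n(y',r)\leq d(R-r)-E_n(y,r)+2d .
\]
By proposition \ref{propB}, the $O(2^{-R})$-neighborhood of this set has
volume
\[
O\big(2^{-dr-E_n(y,r)+\delta(n+R)}\big).
\]
On the other hand, the coordinates of $\Lambda v$ are independent, and each
has a density bounded by $1/|v|_\infty$. So $y+\Lambda v$ has a density
bounded by $2^{d(r+1)}$, and (\ref{proba}) follows.

\smallskip
\emph{Step 3: using the randomness of $g$.} The sets $Z_r$ make sense for any
integer $\tau$. For integers $n,r,\tau,j$, put
\[
t_{n,r,\tau,j}(h)=C_1^{-1}\,2^{E_n(hx,r)-j-\delta(n+R)}\,
\big|\{z\in Z_r:h\text{ confuses }z\text{ with }x\}\big| .
\]
These functions are uniformly lower semi-computable relative to $x$. By
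(\ref{proba}), the integral is at most $1$ when $\tau=K(z_0)$, $Z_r$ is not
empty and $j=\ceil{\log|Z_r|}$. The four indices are then $O(n)$, so lemma
\ref{tests} gives $t_{n,r,\tau,j}(g)\leq n^{O(1)}$. Combine this with
(\ref{size}) and sum over $r$. The number $N_n$ of elements of $Z$ which $g$
confuses with $x$ satisfies
\begin{equation}\label{few}
\log N_n\leq\tau-\Phi_n+\delta(n+R)+O(\log n).
\end{equation}
The at most $3^d$ remaining elements of $Z$ do not affect this bound, because
$\Phi_n\leq K_R(x)=\tau$.

Next, $z\mapsto\int_{\mathcal G}2^{-K^h(z)}dh$ is lower semi-computable with
sum at most $1$. By the coding theorem it is at most $C_22^{-K(z)}$ for some
integer $C_2$. Lemma \ref{tests}, applied to the functions
$t_{n,\tau}(h)=C_2^{-1}2^{\tau-K^h(z_0)}$, gives
\begin{equation}\label{nohelp}
K^g(z_0)\geq\tau-O(\log n).
\end{equation}

\smallskip
\emph{Step 4: describing $x$ from the orbit.} Let $o$ be a rational sequence
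which $\eps_0/2$-shadows $gx$, with $K^g(o)=\K^g_n(gx,\eps_0/2)$, and let
$\alpha_i=\floor{a_i(gx,n)}$. Let $W$ be the open set of points $y'$ which
are $\eps_0/2$-shadowed by $o$ and satisfy $|a_i(y',n)-\alpha_i|<1$ for all
$i$. It contains $gx$, and all its points satisfy (\ref{confuse}) with
$y=gx$.

Consider the cubes $z\in Z$ whose image under $g$ meets $W$. They can be
enumerated from $(o,\alpha_1,\ldots,\alpha_d,\tau)$ with the oracle $g$.
There are at most $N_n\leq2^{dR}$ of them, and $z_0$ is one of them. By
(\ref{index}),
\[
K^g(z_0)\leq\K^g_n(gx,\eps_0/2)+\log N_n+O(\log n).
\]
Together with (\ref{few}) and (\ref{nohelp}), this gives
\[
\K^g_n(gx,\eps)\geq\Phi_n-(1+\kappa)\delta n-O(\log n)
\]
for every $\eps\leq\eps_0/2$. As $\delta$ is arbitrary, the proof is
complete.
\end{proof}

%*********************************
\section{Local entropy of non-invariant measures}

In this section $(T,\gamma)$ is any smooth system and $\nu$ is any Borel
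probability measure on $\R^d$. Put $I_r(x)=-\log\nu(Q_r(x))$. We say that
$\nu$ has \defin{exact dimension} $s$ if $I_r(x)/r\to s$ for $\nu$-almost
every $x$.

\subsection{Orbit complexity vs local entropy}

\begin{lemma}\label{dictionary}
Suppose that $T$, $\gamma$ and $\nu$ are computable relative to $A$. For
$\nu$-almost every $x$ and every rational $\eps>0$,
\[
-\log\nu\big(B_n(x,2\eps)\big)-O(\log n)\leq\K^A_n(x,\eps)
\leq-\log\nu\big(B_n(x,\eps/8)\big)+O(\log n).
\]
If $A$ also computes the measures of the dyadic cubes, then
$K^A_r(x)=I_r(x)+O(\log r)$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
For $o\in(\Q^N)^n$, let $W_o$ be the set of points $\eps$-shadowed by $o$.
The sets $W_o$ with $\nu(W_o)\leq n^{-2}2^{-K^A(o)}$ have total measure at
most $n^{-2}$. So almost every $x$ avoids them for large $n$. As $x\in W_o$
implies $W_o\subseteq B_n(x,2\eps)$, this gives the first inequality.

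For the second one, let $u=\floor{-\log\nu(B_n(x,\eps/8))}+1$. By the first
inequality and (\ref{upper}), $u=O(n)$. The set
$\{y:\nu(B_n(y,\eps/8))>2^{-u}\}$ contains $x$ and is r.e. open relative to
$A$, uniformly in $(n,u)$. Points of this set at mutual $\rho_n$-distance
greater than $\eps/4$ are the centers of disjoint balls of measure greater
than $2^{-u}$, so there are at most $2^u$ of them. Apply lemma \ref{greedy}
with $\Delta=4\rho_n/\eps$, and conclude as in the proof of (\ref{upper}).

Finally, the coding theorem gives $K^A_r(x)\leq I_r(x)+O(\log r)$. The
opposite inequality is proved like the first one, with dyadic cubes in place
of the sets $W_o$.
\end{proof}

\subsection{Local entropy vs dimension}

\begin{theorem}\label{classical}
Let $(T,\gamma)$ be a smooth system and $\nu$ a Borel probability measure on
$\R^d$. Let $r$ range over the integers in $[0,\kappa n]$.
\begin{enumerate}
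\item For $\nu$-almost every $x$,
\[
\max_r\Big\{I_r(x)-\sum_i(r-a_i)^+\Big\}\lesssim-\log\nu\big(B_n(x,\eps)\big)
\lesssim\min_r\big\{I_r(x)+E_n(x,r)\big\}.
\]
\item For almost every affine map $g$ and $\nu$-almost every $x$,
\[
-\log g_*\nu\big(B_n(gx,\eps)\big)\approx\min_r\big\{I_r(x)+E_n(gx,r)\big\}.
\]
If $\nu$ has exact dimension $s$, the right-hand side is
$\Sigma_s^+(gx,n)+o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an oracle $A$ which computes $T$, $\gamma$, $\nu$ and the measures of
the dyadic cubes. Part (1) is theorem \ref{main} relative to $A$, translated
by lemma \ref{dictionary}.

For every $x$, almost every $g$ is Martin-L\"of random relative to $(A,x)$.
Theorem \ref{generic} relative to $A$ then gives
\[
\K^{A,g}_n(gx,\eps)\approx\min_r\big\{K^A_r(x)+E_n(gx,r)\big\}.
\]
For every $g$, the measure $g_*\nu$ is computable relative to $(A,g)$. So for
$\nu$-almost every $x$, lemma \ref{dictionary} allows us to replace the
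left-hand side by $-\log g_*\nu(B_n(gx,\eps))$, and $K_r^A(x)$ by $I_r(x)$.
All these conditions on $(g,x)$ are Borel, and Fubini's theorem gives (2).
The last claim follows as in theorem \ref{generic}.
\end{proof}

\begin{remark}
Suppose that Lebesgue almost every point is regular, and that $\nu$ has exact
dimension $s$. For fixed $x$ and almost every $g$ the point $gx$ is then
regular. By remark \ref{regular}, for almost every $g$ the local entropy of
$g_*\nu$ exists almost everywhere and equals
$\int_0^s\lambda^+_{\ceil u}\,du$. This is the Ledrappier-Young expression in
which the dimension fills the most expanded directions first.
\end{remark}

\begin{remark}
If $\nu$ is absolutely continuous, then $I_r(x)=dr+O(1)$ almost everywhere,
and (1) gives $-\log\nu(B_n(x,\eps))\approx\frac12\log\det G_n(x)$. Here
$G_n$ cannot be replaced by the last derivative, because different directions
may be expanded at different times.

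For example, let $(\phi^t)$ be the geodesic flow of a compact hyperbolic
surface, and let $T(y,w)=(3y\bmod1,\phi^{\cos2\pi y}(w))$. Let the ternary
digits of $y_0$ in positions $[2^j,2^{j+1})$ be $0$ for even $j$ and $1$ for
odd $j$. Let $\gamma$ be a chart of the fiber over $y_0$, and $\nu$ the
normalized volume on this chart. Then $T^m$ acts on the fiber as
$\phi^{t_m}$. Up to $O(\log m)$, the sequence $t_m$ is linear between
consecutive powers of two and equals $-(-2)^j/3$ at $m=2^j$. Since
$D\phi^t=\mathrm{diag}(e^t,1,e^{-t})$ in an invariant frame,
\[
\tfrac12\log\det G_n=\big(\max_{m<n}t_m-\min_{m<n}t_m\big)\log e+O(\log n).
\]
The upper local entropy is therefore $\frac12\log e$. The largest upper
growth rate of an exterior power of $DF_n$ is only
$\limsup_n\frac{|t_n|}{n}\log e=\frac13\log e$.
\end{remark}

\end{document}
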